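\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{mainthm}{Theorem \ref{thm:main}}
\newtheorem*{sscor}{Corollary \ref{cor:ss}}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{notation}{Notation}
\newtheorem*{question*}{Question}
\DeclareMathOperator{\li}{li}
\DeclareMathOperator{\lcm}{lcm}

\title{Maximal curves for a positive proportion of genera in odd characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fix a prime $p\geq 5$. We prove that at least one quarter of all positive integers are genera of maximal curves over finite fields of characteristic $p$, and that the same proportion holds in every arithmetic progression. In characteristic $3$ the result holds for progressions that avoid the class $2$ modulo $3$. The curves are Galois quotients of Hermitian curves, and the proof is unconditional.

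In particular, for $p\geq 5$ every residue class contains a positive proportion of genera of supersingular curves.
\end{abstract}

\section{Introduction}

In \cite{GV}, van der Geer and van der Vlugt construct a supersingular curve of every genus in characteristic $2$. The corresponding question in odd characteristic is a long-standing one \cite[Question 2.2]{Pries}: \emph{for which $g$ is there a supersingular curve of genus $g$ in characteristic $p$?} One can ask for more. A curve of genus $g$ over $\mathbb F_{q^2}$ is \emph{maximal} if it has $q^2+1+2gq$ rational points, the largest number allowed by Weil's bound. Equivalently, all its Frobenius eigenvalues equal $-q$, so maximal curves are supersingular. We study the set
\[
\mathcal M_p=\{g\geq 1:\text{ there is a maximal curve of genus $g$ over $\mathbb F_{p^{2h}}$ for some $h$}\}.
\]

A dimension count suggests that $\mathcal M_p$ is small. The supersingular locus has codimension about $g^2/4$ in $\mathcal A_g$, while the Torelli locus has dimension $3g-3$. The familiar infinite families do give sets of density zero. For example, the maximal curves $y^2=x^n+1$ with $n\mid p^h+1$ account for only $o(X)$ genera up to $X$. As far as we know, it was open for every odd $p$ whether $\mathcal M_p$ has positive density. Our main result settles this, with a constant independent of $p$.

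\begin{mainthm}
Let $p$ be an odd prime and let $g_0,k$ be integers with $k\geq 1$. If $p=3$, suppose that $3\mid k$ and $g_0\not\equiv 2\pmod 3$. Then
\[
\liminf_{X\to\infty}\frac{\#\{g\in\mathcal M_p: g\leq X,\ g\equiv g_0 \ (\mathrm{mod}\ k)\}}{X/k}\geq\frac14 .
\]
This remains true if we only count genera of curves that are defined over $\mathbb F_p$ and are Galois quotients of Hermitian curves.
\end{mainthm}

The curves we use are cyclic quotients of Fermat curves, with genus given by
\[
2g-2=abcr-a-b-c,\qquad abcr\mid p^h+1\ \text{ for some odd }h .
\]
Here is a heuristic reason why there should be enough of them. By a theorem of Hasse \cite{Hasse}, the primes dividing some $p^h+1$ with $h$ odd have density $1/3$. So only about $X(\log X)^{-2/3}$ integers $n\leq X$ are available as the product $abcr$. But each prime factor of $n$ can be placed in any of four positions, and the number of quadruples is about $X(\log X)^{4/3-1}$. This exceeds $X$ because $1/3>1/4$. The work lies in showing that the quadruples do not pile up on a few genera.

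Neither these curves nor their genus formula is new. Genera of quotients of a given Hermitian curve were computed systematically by Garcia, Stichtenoth and Xing \cite{GSX}. The closest earlier work is that of Re \cite{Re}, who studied supersingular quotients of Fermat curves in order to realize many genera in a fixed characteristic. Our contribution is the density estimate.

Wildly ramified covers give further supersingular curves, but for odd $p$ their genera are subject to restrictions on base $p$ digits and have density zero (\cite{GV}, and Karemaker and Pries in \cite[Section 2]{Pries}). The complementary problem of fixing $g$ and varying $p$ is studied for abelian covers of the line branched at three points in \cite{LMPT}, \cite{BP} and \cite{Schmidt}.

Our proof follows the method of Romanoff \cite{Romanoff}, which combines the Cauchy--Schwarz inequality with an upper bound sieve. The constant $1/4$ comes from the sieve constant $4$ of Bombieri and Davenport \cite{BD}. The strategy is described at the start of Section \ref{sec:proof}. For the original question about supersingular curves, we obtain the following.

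\begin{sscor}
Let $p\geq5$. In every arithmetic progression, the integers $g$ for which there is a supersingular curve of genus $g$ over $\mathbb F_p$ have relative lower density at least $1/4$.
\end{sscor}

We do not prove that every genus occurs, or even almost every genus. The heuristic above and Remark \ref{rmk:conditional} suggest a positive answer to the following question.

\begin{question*}
Does $\mathcal M_p$ have density one for every $p\geq5$?
\end{question*}

\begin{notation}
Throughout, $p$ is a fixed odd prime. Curves are smooth, projective and geometrically irreducible, and an affine equation stands for its smooth projective model. The letters $\ell,P,P'$ denote primes, $\varphi$ is Euler's function, and $\tau_5(k)$ is the number of ordered factorizations of $k$ into five factors.
\end{notation}

\begin{notation}
We write $\chi$ for the quadratic character modulo $4p$ with $\chi(\ell)=\left(\frac{-p}{\ell}\right)$ for $\ell\nmid 2p$. By quadratic reciprocity,
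\[
\chi(x)=\Big(\frac xp\Big)\chi_4(x)^{(p+1)/2}
\]
for $x$ prime to $2p$, where $\chi_4$ is the nontrivial character modulo $4$.
\end{notation}

\section{Maximal quotients of Fermat curves}

This section recalls the curves and shows that there are enough primes to build them from.

\begin{definition}
A prime $\ell\nmid 2p$ is \emph{admissible} if $-p$ has odd order modulo $\ell$. A positive integer is admissible if all its prime factors are.
\end{definition}

We need only the first two terms of Hasse's density computation.

\begin{lemma}\label{lem:primes}
Every prime $\ell\equiv3\pmod4$ with $\chi(\ell)=1$ is admissible. The admissible primes have lower natural density at least $5/16$ among all primes.
\end{lemma}
\begin{proof}
If $\ell\equiv3\pmod 4$, the squares in $\mathbb F_\ell^\times$ form a group of odd order. This proves the first statement and gives admissible primes of density $1/4$.

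If $\ell\equiv5\pmod8$, the fourth powers form a group of odd order. Hence $\ell\nmid 2p$ is admissible if it splits completely in $K=\mathbb Q(i,\sqrt[4]{-p})$ but not in $K(\zeta_8)$. The polynomial $x^4+p$ is Eisenstein at any prime of $\mathbb Q(\zeta_8)$ above $p$, so these two Galois fields have degrees $8$ and $16$. By Chebotarev's theorem we gain a further density $1/8-1/16=1/16$.
\end{proof}

The following construction is classical (see \cite{GSX}, \cite{Re}). The case $\nu=2$ will be used only for $p=3$.

\begin{lemma}\label{lem:curves}
Let $\nu\in\{1,2\}$ with $\nu^2\mid p+1$, and let $a,b,c,r$ be pairwise coprime admissible integers. There is a curve $C$ over $\mathbb F_p$ whose genus $g$ satisfies
\[
2g-2=\nu^2abcr-\nu a-b-c
\]
and which, for some power $q$ of $p$, is a Galois quotient of the Hermitian curve over $\mathbb F_{q^2}$. In particular, $C$ is maximal over $\mathbb F_{q^2}$.
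\end{lemma}
\begin{proof}
Put $n=\nu^2abcr$. The order of $-p$ modulo $\ell^e$ is its order modulo $\ell$ times a power of $\ell$, and $-p\equiv1\pmod{\nu^2}$. So $-p$ has odd order $h$ modulo $n$, and $n\mid q+1$ for $q=p^h$.

Choose positive integers $A,B$ such that $(A,B)$ is congruent to
\[
(0,1),\quad(1,0),\quad(1,-1),\quad(1,1),\quad(2,1)
\]
modulo $a,b,c,r,\nu^2$ respectively. Since $r$ is odd,
\[
\gcd(A,n)=\nu a,\qquad \gcd(B,n)=b,\qquad \gcd(A+B,n)=c .
\]
Let $C$ be the curve $y^n=x^A(1-x)^B$. It is geometrically irreducible because $\gcd(A,B,n)=1$. The map $x$ is tame of degree $n$ and unramified outside $0,1,\infty$, where its fibers have $\nu a,b,c$ points. The Riemann--Hurwitz formula gives the stated genus.

The Hermitian curve $u^{q+1}+v^{q+1}=1$ maps onto $C$ by
\[
x=u^{q+1},\qquad y=(u^Av^B)^{(q+1)/n}.
\]
Over $\mathbb F_{q^2}$ it is Galois over the $x$-line, with group $\mu_{q+1}^2$, and hence Galois over $C$. It has genus $q(q-1)/2$ and $q^3+1$ rational points, so all its Frobenius eigenvalues equal $-q$. The eigenvalues of $C$ are among these.
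\end{proof}

\section{Genera in arithmetic progressions}

We use two results from sieve theory. Write
\[
E(Y,k)=\max_{\gcd(x,k)=1}\Big|\pi(Y;k,x)-\frac{\li Y}{\varphi(k)}\Big| .
\]

\begin{theorem}[Bombieri--Vinogradov]\label{thm:BV}
For fixed $\epsilon,B>0$,
\[
\sum_{k\leq Y^{1/2-\epsilon}}\tau_5(k)E(Y,k)\ll Y(\log Y)^{-B}.
\]
\end{theorem}

Without the weight $\tau_5$, this is \cite[Theorem 17.1]{IK}. The weight is inserted by the Cauchy--Schwarz inequality, using $E(Y,k)\ll Y/\varphi(k)$ and $\sum_{k\leq Y}\tau_5(k)^2/\varphi(k)\ll(\log Y)^{O(1)}$.

The second result is the upper bound of the linear sieve, with level $D$ and sifting range $\sqrt D$ \cite[Chapters 11 and 12]{FI}. Here $\gamma$ is Euler's constant.

\begin{theorem}[Linear sieve]\label{thm:sieve}
Let $\mathcal A$ be a finite sequence of integers, $\mathcal Q$ a set of odd primes and $H>0$. For squarefree $d$ composed of primes in $\mathcal Q$, write the number of terms of $\mathcal A$ divisible by $d$ as $H/\varphi(d)+\rho_d$. Then the number of terms with no prime factor in $\mathcal Q$ below $\sqrt D$ is at most
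\[
(e^\gamma+o(1))\,H\prod_{\ell\in\mathcal Q,\ \ell<\sqrt D}\frac{\ell-2}{\ell-1}\ +\ \sum_{d\leq D}|\rho_d|
\]
as $D\to\infty$, uniformly in $\mathcal A,\mathcal Q,H$.
\end{theorem}

We will count in one residue class at a time, to a modulus divisible by all small primes. Let $w\geq3$, let $W$ be a multiple of $16p$ and of every prime up to $w$, and put
\[
G=\{x\in(\mathbb Z/W)^\times:\chi(x)=1\},
\]
so that $|G|=\varphi(W)/2$. Fix $\nu$ as in Lemma \ref{lem:curves}.

\begin{definition}
An integer is \emph{represented} if it equals $\nu^2abcr-\nu a-b-c$ with $a,b,c,r$ pairwise coprime and admissible. A class $N_0$ modulo $W$ is \emph{locally represented} if there are $u,a_0,b_0,c_0\in G$ with
\begin{equation}\label{eq:local}
\nu^2u-\nu a_0-b_0-c_0\equiv N_0\pmod W .
\end{equation}
\end{definition}

\begin{theorem}\label{thm:count}
If $N_0$ is locally represented, then
\[
\liminf_{X\to\infty}\frac{\#\{1\leq N\leq X: N\equiv N_0\ (\mathrm{mod}\ W),\ N\text{ is represented}\}}{X/W}\geq\frac14-O\Big(\frac1w\Big),
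\]
with an absolute implied constant.
\end{theorem}

Theorem \ref{thm:count} is proved in Section \ref{sec:proof}. We first deduce the results of the introduction from it.

\begin{theorem}\label{thm:main}
Let $p$ be an odd prime and let $g_0,k$ be integers with $k\geq 1$. If $p=3$, suppose that $3\mid k$ and $g_0\not\equiv 2\pmod 3$. Then
\[
\liminf_{X\to\infty}\frac{\#\{g\in\mathcal M_p: g\leq X,\ g\equiv g_0 \ (\mathrm{mod}\ k)\}}{X/k}\geq\frac14 .
\]
This remains true if we only count genera of curves that are defined over $\mathbb F_p$ and are Galois quotients of Hermitian curves.
\end{theorem}
\begin{proof}
Take $\nu=2$ if $p=3$ and $g_0\equiv1\pmod 3$, and $\nu=1$ otherwise. Given $w$, choose $W$ as above and divisible by $2k$. We claim that every class $N_0$ modulo $W$ with $N_0\equiv 2g_0-2\pmod{2k}$ is locally represented. We solve \eqref{eq:local} in units modulo each prime power exactly dividing $W$.

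At $2$, take $u=a_0=b_0=1$ and $c_0=\nu^2-\nu-1-N_0$, which is odd. At an odd prime $\ell\neq p$, take $u=a_0=1$ and use that every class modulo $\ell^e$ is a sum of two units.

At $p$, membership in $G$ now prescribes the Legendre symbol of each unknown. If $p\geq5$, each unknown ranges over $(p-1)/2$ classes modulo $p$. By the Cauchy--Davenport theorem, the left side of \eqref{eq:local} takes at least $\min(p,2p-5)=p$ values, so there is a solution modulo $p$. If $p=3$, each unknown must be $1$ modulo $3$, and $\nu^2-\nu-2\equiv2g_0-2\pmod3$ by the choice of $\nu$. In both cases the solution lifts to a power of $p$ by adjusting $c_0$. This proves the claim.

Now add the estimate of Theorem \ref{thm:count} over these finitely many classes. The $g\equiv g_0\pmod k$ for which $2g-2$ is represented have relative lower density at least $1/4-O(1/w)$. Let $w\to\infty$ and apply Lemma \ref{lem:curves}.
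\end{proof}

\begin{corollary}\label{cor:ss}
Let $p\geq5$. In every arithmetic progression, the integers $g$ for which there is a supersingular curve of genus $g$ over $\mathbb F_p$ have relative lower density at least $1/4$.
\end{corollary}
\begin{proof}
The curves of Theorem \ref{thm:main} are defined over $\mathbb F_p$, and over some $\mathbb F_{q^2}$ all their Frobenius eigenvalues equal $-q$. So all their slopes are $1/2$.
\end{proof}

\subsection{Proof of the density bound}\label{sec:proof}

We prove Theorem \ref{thm:count} using representations in which the fourth variable contains one very large prime $P$ and everything else is of size $X^{o(1)}$. Each choice of the small parts gives a linear form $\nu^2mP-s$ in $P$. We show that these forms together take many more than $X$ values up to $X$, counted with multiplicity. We then bound the number of coincidences between two forms. For coprime $m,m'$ this is a sieve problem. A common factor of $m$ and $m'$ would make coincidences much more frequent, but it must then divide $s-s'$, and we will see that this almost never happens.

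From now on $W$ is fixed and $X\to\infty$. Terms $o(1)$ may depend on $W$, but implied constants are absolute for large $X$ unless marked otherwise. Put
\[
L=\log X,\qquad y=\exp(L^{1/20}),\qquad z=\exp(L^{19/20}),\qquad M=\exp(L^{39/40}).
\]
Let $\mathcal P$ be the set of admissible primes in $(y,z]$. Lemma \ref{lem:primes} and partial summation give
\begin{equation}\label{eq:sigma}
\sum_{\ell\in\mathcal P}\frac1\ell\geq\Big(\frac9{32}-o(1)\Big)\log L .
\end{equation}

Fix a solution of \eqref{eq:local}. Choose $P_0\in G$ with $P_0\equiv3\pmod4$, and let $r_0=u(a_0b_0c_0P_0)^{-1}\in G$. For a quadruple $t=(a,b,c,r)$ of positive integers, write
\[
m=m(t)=abcr,\qquad s=s(t)=\nu a+b+c .
\]
Primed letters refer to a second quadruple $t'$. Let $\Omega$ be the set of $t$ for which $m$ is a squarefree product of primes in $\mathcal P$. Let $T$ be the set of $t\in\Omega$ such that
\begin{enumerate}
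\item $(a,b,c,r)\equiv(a_0,b_0,c_0,r_0)\pmod W$;
\item $m\leq M$, so that $s\leq 4M$;
\item each of $a,b,c$ has at least $\frac14\log L$ prime factors.
\end{enumerate}
Set $Z=\sum_{t\in T}1/m$. We first show that $Z$ is larger than $L$ and that $s$ does not concentrate in residue classes.

\begin{lemma}\label{lem:mass}
We have $Z\geq L^{9/8-o(1)}$. Moreover, for every $d\leq y^{1/3}$ prime to $W$ and every integer $x$,
\[
\sum_{t\in T,\ s\equiv x\ (\mathrm{mod}\ d)}\frac1m\ll\frac Z{\varphi(d)} .
\]
\end{lemma}
\begin{proof}
Let $Z_0=\sum_{t\in\Omega}1/m=\prod_{\ell\in\mathcal P}(1+4/\ell)$. By \eqref{eq:sigma}, $Z_0\geq L^{9/8-o(1)}$. Give $t\in\Omega$ the probability $1/(Z_0m)$. Then the primes $\ell\in\mathcal P$ are placed independently, each going into any given one of the four coordinates with probability $1/(\ell+4)$.

The mean of $\log m$ is $O(\log z)=o(\log M)$, so condition 2 has probability $1-o(1)$. The number of prime factors of a coordinate has mean at least $(9/32-o(1))\log L$ and variance at most its mean. By Chebyshev's inequality, condition 3 also has probability $1-o(1)$.

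The class of $t$ modulo $W$ lies in $G^4$, and we claim that it equidistributes there. For characters $\psi_1,\dots,\psi_4$ of $G$, the mean of $\psi_1(a)\psi_2(b)\psi_3(c)\psi_4(r)$ is
\[
\prod_{\ell\in\mathcal P}\frac{\ell+\psi_1(\ell)+\dots+\psi_4(\ell)}{\ell+4},
\]
and each factor has modulus at most $1$. The elements of $G$ congruent to $3$ modulo $4$ form the complement of a subgroup of index two, so they generate $G$. If some $\psi_i$ is nontrivial, then $\psi_i(\xi)\neq1$ for one such element $\xi$. All primes of $(y,z]$ in the class $\xi$ lie in $\mathcal P$, by Lemma \ref{lem:primes}. Their factors have modulus at most $1-\eta/\ell$ for some fixed $\eta>0$, and the sum of their reciprocals tends to infinity. So the product tends to zero, proving the claim. It follows that $Z\sim Z_0/|G|^4$, which gives the first assertion.

For the second assertion, take $t$ occurring in the sum and write $c=c_1\ell$ with $\ell$ prime. This can be done in at least $\frac14\log L$ ways. The quadruple $t_1=(a,b,c_1,r)$ lies in $\Omega$ and has three coordinates in prescribed classes. The sum of $1/m(t_1)$ over all such quadruples is $(1+o(1))Z_0/|G|^3$.

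Given $t_1$, the conditions $c\equiv c_0\pmod W$ and $s\equiv x\pmod d$ confine $\ell$ to one class modulo $Wd$, because $c_1$ is prime to $Wd$. Since $Wd\leq\sqrt y$, the Brun--Titchmarsh inequality bounds the sum of $1/\ell$ over the primes of $(y,z]$ in this class by $O(\log L/\varphi(Wd))$. Hence our sum is
\[
\ll\frac1{\log L}\cdot\frac{Z_0}{|G|^3}\cdot\frac{\log L}{\varphi(W)\varphi(d)}\ll\frac Z{\varphi(d)} .\qedhere
\]
\end{proof}

For a nonzero integer $n$, put
\[
f(n)=\prod_{\ell\mid n,\ \ell\nmid W}\frac{\ell-1}{\ell-2}.
\]
The factor $f(s-s')$ will appear in the sieve bound. It is close to $1$ on average.

\begin{lemma}\label{lem:singular}
We have
\[
\sum_{t,t'\in T,\ s\neq s'}\frac{f(s-s')}{mm'}\leq\big(1+O(1/w)+o(1)\big)Z^2 .
\]
\end{lemma}
\begin{proof}
Since $|s-s'|\leq4M$, the integer $s-s'$ has $o(L)$ prime factors. Those exceeding $L$ therefore contribute a factor $1+o(1)$ to $f(s-s')$. The remaining factor is $\sum_{d\mid s-s'}\beta(d)$. Here $\beta$ is multiplicative, is supported on squarefree products of primes $\ell\leq L$ not dividing $W$, and has $\beta(\ell)=1/(\ell-2)$ at these primes.

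With $\eta=1/\log L$ we have $\ell^\eta\leq e$ for $\ell\le L$, so
\[
\sum_{d>y^{1/3}}\beta(d)\leq y^{-\eta/3}\prod_{3<\ell\leq L}\Big(1+\frac e{\ell-2}\Big)=o(1).
\]
The term $d=1$ contributes at most $Z^2$ to the sum over $t,t'$. By Lemma \ref{lem:mass} with $x=s'$, the terms $1<d\leq y^{1/3}$ contribute
\[
\ll Z^2\sum_{d>1}\frac{\beta(d)}{\varphi(d)}\leq Z^2\Big(\prod_{\ell>w}\Big(1+\frac1{(\ell-1)(\ell-2)}\Big)-1\Big)\ll\frac{Z^2}w .\qedhere
\]
\end{proof}

We turn to common factors. Call $t,t'\in T$ \emph{linked} if $\gcd(m,m')$ is greater than $1$ and divides $s-s'$. Call them \emph{twins} if $s=s'$ and $\{a,b,c\}=\{a',b',c'\}$.

\begin{lemma}\label{lem:linked}
The sum of $1/\lcm(m,m')$ over the linked pairs that are not twins is $O(L^{24}/y)$.
\end{lemma}
\begin{proof}
Write $t=(a_1,\dots,a_4)$ and $t'=(a'_1,\dots,a'_4)$. For $1\leq i,j\leq4$ put
\[
x_{ij}=\gcd(a_i,a'_j),\qquad x_{i0}=\frac{a_i}{\gcd(a_i,m')},\qquad x_{0j}=\frac{a'_j}{\gcd(a'_j,m)} .
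\]
Since $m$ and $m'$ are squarefree, these $24$ integers have product $\lcm(m,m')$, and
\[
a_i=\prod_{j=0}^4x_{ij},\qquad a'_j=\prod_{i=0}^4x_{ij}.
\]
Each of them equals $1$ or lies in $(y,M]$.

There are at most $2^{24}$ possibilities for the set $I=\{(i,j):x_{ij}>1\}$, so we may fix $I$. Regard the $x_e$ with $e\in I$ as variables, and set the others equal to $1$. Then $s-s'$ is a polynomial $F$ of degree at most one in each variable. Give a point $(x_e)_{e\in I}$ the weight $\prod 1/x_e$, and note that $\sum_{y<x\leq M}1/x\leq L$.

Call $(i,j)\in I$ \emph{inner} if $i,j\geq1$. For inner $e$, let $F_e$ be the polynomial obtained from $F$ by setting $x_e=0$. A linked pair has at least one inner index, and $x_e$ divides the value of $F_e$ for every inner $e$. There are two cases.

Suppose first that $F_e$ is a nonzero polynomial for some inner $e$. The zeros in $(y,M]^n$ of a nonzero polynomial of degree at most one in each of $n$ variables have total weight at most $nL^{n-1}/y$. This follows by induction on $n$. Indeed, write a nonconstant such polynomial as $xF_1+F_0$, where $F_1\neq0$ and $F_0$ do not involve $x$. At a zero, either $F_1$ vanishes or the other variables determine $x$. So the pairs at which $F_e$ vanishes have weight $O(L^{23}/y)$.

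At the remaining pairs, $F_e$ takes a nonzero value of size at most $4M$, and this value does not depend on $x_e$. Fix the other variables. As $x_e$ is squarefree with all prime factors greater than $y$,
\[
\sum_{x_e}\frac1{x_e}\leq\prod_{\ell\mid F_e,\ \ell>y}\Big(1+\frac1\ell\Big)-1\ll\frac Ly .
\]
Summing over the other variables gives weight $O(L^{24}/y)$.

Suppose now that $F_e$ is the zero polynomial for every inner $e$. We show that the pair consists of twins. By condition 3, $a_1,a_2,a_3$ are nonconstant monomials in disjoint sets of variables, and so are $a'_1,a'_2,a'_3$. Setting one variable to zero deletes at most one term from each of
\[
s=\nu a_1+a_2+a_3,\qquad s'=\nu a'_1+a'_2+a'_3 .
\]
So the vanishing of one $F_e$ forces $a_i=a'_j$ as monomials for some $i,j\leq3$. Their only possible common variable is $x_{ij}$. Hence both equal $x_{ij}$, and $(i,j)$ is inner. The identity $F_{(i,j)}=0$ now says that the other two terms of $s$ match the other two terms of $s'$, coefficients included. The coefficients on each side add up to $\nu+2$, so those of $a_i$ and $a'_j$ also agree. Thus $s=s'$ and $\{a_1,a_2,a_3\}=\{a'_1,a'_2,a'_3\}$.
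\end{proof}

We can now compare the first and second moments.

\begin{proof}[Proof of Theorem \ref{thm:count}]
Put $V=W/\nu^2$. Then $4p\mid V$ and $\nu^2\varphi(V)=\varphi(W)$. For $t\in T$ put $Y_t=X/(\nu^2m)$, which is $X^{1-o(1)}$ uniformly in $t$. Let $R(N)$ be the number of pairs $(t,P)$ with
\[
t\in T,\qquad \sqrt X<P\leq Y_t,\qquad P\equiv P_0\ (\mathrm{mod}\ V),\qquad N=\nu^2mP-s .
\]
Such a prime $P$ is admissible by Lemma \ref{lem:primes}, and it does not divide $m$. So if $R(N)>0$, then $N$ is represented by $(a,b,c,rP)$. Moreover $1\leq N\leq X$ and $N\equiv N_0\pmod W$. By the Cauchy--Schwarz inequality, the number of such $N$ is at least $S_1^2/S_2$, where $S_i=\sum_NR(N)^i$.

The prime number theorem for the fixed modulus $V$ gives
\begin{equation}\label{eq:first}
S_1\sim\frac{XZ}{\varphi(W)L}.
\end{equation}
By Lemma \ref{lem:mass}, $S_1/X\to\infty$. So any contribution to $S_2$ of size $O_W(S_1)$ is $o(S_1^2/X)$.

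Write $S_2=\sum_{t,t'}J(t,t')$, where $J(t,t')$ counts the primes $P,P'$ as above with
\begin{equation}\label{eq:pair}
\nu^2mP-s=\nu^2m'P'-s' .
\end{equation}
Consider only pairs with $J(t,t')>0$. For these, $\gcd(m,m')$ divides $s-s'$. If $s=s'$, then comparing largest prime factors gives $P=P'$ and $m=m'>1$. So every pair falls under one of the following three cases.

\emph{Twins.} Here $m=m'$, so $r=r'$, and each $t$ has at most six partners $t'$. These pairs contribute at most $6S_1$.

\emph{Linked pairs that are not twins.} The common value in \eqref{eq:pair} lies in one class modulo $\lcm(m,m')\leq M^2$, so $J(t,t')\leq2X/\lcm(m,m')$. By Lemma \ref{lem:linked}, these pairs contribute $o(X)$.

\emph{Pairs with $\gcd(m,m')=1$ and $s\neq s'$.} The conditions
\[
P\equiv P_0\pmod V,\qquad \nu^2mP+s'-s\equiv0\pmod{m'}
\]
define one class modulo $Vm'$. It is a reduced class, since it contains a prime larger than $\sqrt X$. Let $\mathcal A$ be the sequence of numbers $\nu^2mP+s'-s$, where $P\leq Y_t$ runs over all primes in this class. Let $\mathcal Q$ be the set of primes not dividing $Wmm'(s-s')$.

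For $d$ composed of primes in $\mathcal Q$, divisibility by $d$ puts $P$ in one reduced class modulo $Vm'd$. So Theorem \ref{thm:sieve} applies with $|\rho_d|\leq E(Y_t,Vm'd)$ and
\[
H=\frac{\li Y_t}{\varphi(Vm')}\sim\frac X{mm'\varphi(W)L}.
\]
Here we used $\varphi(m')\sim m'$, which holds uniformly because $mm'$ has at most $L$ prime factors, all greater than $y$. For the same reason, $f(mm')=1+o(1)$.

Fix a small $\epsilon>0$ and take $D=X^{1/2-\epsilon}$. A solution of \eqref{eq:pair} gives the term $\nu^2m'P'$ of $\mathcal A$, which has no prime factor in $\mathcal Q$ below $\sqrt D$. By Mertens' theorem,
\begin{align*}
\prod_{\ell\in\mathcal Q,\ \ell<\sqrt D}\frac{\ell-2}{\ell-1}
&\leq f(mm')f(s-s')\prod_{\ell<\sqrt D,\ \ell\nmid W}\Big(1-\frac1\ell\Big)\\
&=(1+o(1))\,f(s-s')\,\frac W{\varphi(W)}\cdot\frac{2e^{-\gamma}}{\log D}.
\end{align*}
Therefore, uniformly in $t$ and $t'$,
\begin{equation}\label{eq:J}
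J(t,t')\leq\Big(\frac4{1-2\epsilon}+o(1)\Big)\frac{XW}{\varphi(W)^2L^2}\cdot\frac{f(s-s')}{mm'}+\sum_{d\leq D}E(Y_t,Vm'd).
\end{equation}

To sum the remainders, fix $t$. For large $X$, the moduli $k=Va'b'c'r'd$ are at most $VMD\leq Y_t^{1/2-\epsilon/2}$. Each arises from at most $\tau_5(k)$ pairs $(t',d)$. By Theorem \ref{thm:BV}, the sum over $t'$ and $d$ is $O_\epsilon(Y_t/L)$. Summing over $t$ gives $O_\epsilon(XZ/L)=O_{\epsilon,W}(S_1)$.

We sum the main terms of \eqref{eq:J} using Lemma \ref{lem:singular} and \eqref{eq:first}. Adding the three cases, we obtain
\[
S_2\leq\frac4{1-2\epsilon}\Big(1+O\Big(\frac1w\Big)+o(1)\Big)\frac WX\,S_1^2 .
\]
Hence $S_1^2/S_2\geq\frac14(1-2\epsilon)\big(1-O(1/w)-o(1)\big)X/W$. Letting $X\to\infty$ and then $\epsilon\to0$ completes the proof.
\end{proof}

\begin{remark}\label{rmk:conditional}
The only loss in the argument is the constant $4$ in \eqref{eq:J}. Under the Elliott--Halberstam conjecture one may take $D=X^{1-\epsilon}$, and then Theorem \ref{thm:main} holds with $1/2$ in place of $1/4$. The Hardy--Littlewood conjecture for two linear forms, if assumed uniformly for coefficients of size $X^{o(1)}$, gives \eqref{eq:J} with the constant $1$. It would therefore imply that $\mathcal M_p$ has density one for every $p\geq5$.
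\end{remark}

\end{document}
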